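\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Herm}{Herm}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Characterization of the metrics that are monotone under local or stabilizer operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theorem of Morozova, Chentsov and Petz describes the Riemannian metrics on quantum states that contract under every channel. We determine the metrics that are only required to contract under local operations and classical communication, or under stabilizer operations, or under local stabilizer operations and classical communication. At each state such a metric is one of Petz's metrics, and the Morozova-Chentsov function in use is a resource monotone of the state. Every continuous monotone of this kind occurs. We assume no unitary invariance, additivity or differentiability. It follows that these metrics never exhibit data hiding, and that the real analytic ones contract under all channels.
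\end{abstract}

\section{Introduction}

A measure of statistical distinguishability should not increase when the data are processed. Chentsov \cite{Ch} showed that this principle determines the Fisher metric up to a constant factor. In quantum theory it leaves a family of metrics, which was found by Morozova and Chentsov \cite{MC} and by Petz \cite{Pe,PS}.

A \emph{Morozova-Chentsov function} is a function $c(x,y)=1/(yf(x/y))$, where $f$ is positive and operator monotone on $(0,\infty)$ and $f(t)=tf(1/t)$. We impose no normalization. For a positive definite $\rho$ with eigenvalues $\lambda_i$ and a self-adjoint $A$ we put
\[
K^c_\rho(A)=\sum_{i,j}c(\lambda_i,\lambda_j)|A_{ij}|^2,
\]
where the entries refer to an eigenbasis of $\rho$. Petz proved that $K^c$ contracts under all channels (completely positive trace preserving maps), and that there are no other such metrics on the state spaces. Hansen \cite{Ha} then showed that the Morozova-Chentsov functions are exactly
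\begin{equation}\label{hansen}
c(x,y)=\frac{C_0}{x+y}\exp\int_0^1\frac{1-\lambda^2}{1+\lambda^2}\cdot\frac{x^2+y^2}{(x+\lambda y)(\lambda x+y)}\,h(\lambda)\,d\lambda,
\end{equation}
with $C_0>0$ and $h\colon[0,1]\to[0,1]$ measurable.

This description presupposes an observer who can apply any channel. Distant laboratories are confined to local operations and classical communication (LOCC), and the theory of fault tolerant computation singles out the stabilizer operations \cite{VMGE}. Such restrictions can change distinguishability drastically: there are orthogonal states which LOCC can hardly tell apart \cite{DLT,MWW}. This is called data hiding. One might therefore expect each restricted class of operations to have its own Riemannian geometry.

To make the question precise we fix $N\ge1$ laboratories. A \emph{system} is a space $H=H_1\otimes\dots\otimes H_N$, where $H_k$ consists of any finite number of qubits, possibly none. A \emph{free protocol} has finitely many steps. In each step one laboratory adds a qubit in the state $|0\rangle$, applies a Clifford unitary to its own qubits, measures a qubit in the standard basis, discards a qubit, or tosses a coin of arbitrary bias. All results are announced, and later steps may depend on them. Forgetting the results gives a \emph{free channel}. For $N=1$ these are the stabilizer operations, and for every $N$ they are LOCC. The \emph{free states} are the mixtures of products of local stabilizer states, and their positive multiples are also called free.

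Let $\mathcal O$ be a class of channels. An \emph{$\mathcal O$-monotone metric} assigns a form $K_\rho$ to each faithful state $\rho$ of each system in such a way that
\begin{enumerate}[(i)]
\item $K_\rho$ is a real inner product on the self-adjoint operators of trace zero,
\item $\rho\mapsto K_\rho$ is continuous on the faithful states of each system,
\item $K_{T\rho}(TA)\le K_\rho(A)$ whenever $T\in\mathcal O$ and $T\rho$ is faithful.
\end{enumerate}
Here and below $K_\rho(A)$ means $K_\rho(A,A)$.

The classical proofs start by diagonalizing $\rho$ with a unitary. The later classification theorems of Kumagai \cite{Ku}, Yamagata \cite{Ya}, and Ciaglia, Di Cosmo and Gonz\'alez-Bravo \cite{CDG} also have all unitaries at their disposal. The closest result known to us with fewer channels is due to Matsumoto \cite[Theorem 3.5]{Ma}. It bounds a metric from below by the Bures metric if it contracts under all measurements, and from above by the largest monotone metric if it contracts under all preparations. Fisher informations of local measurements are studied in \cite{LLO}. To our knowledge the monotone metrics have not been classified for LOCC or for stabilizer operations.

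We obtain this classification in Theorem~\ref{main}. Although the free channels contain only finitely many unitaries on each system, and cannot create entanglement between laboratories, they force the spectral form of the metric and the operator monotonicity of $f$. The only new freedom is that the function $c$ may grow with the entanglement or the non-stabilizer character of the state.

\section{Statement of the main results}

\begin{theorem}\label{main}
Let $\mathcal O$ be a class of channels which contains the free channels and is closed under tensoring with the identity on a further qubit in the first laboratory. The $\mathcal O$-monotone metrics are exactly the forms
\begin{equation}\label{formula}
K_\rho(A)=\sum_{i,j}c_\rho(\lambda_i,\lambda_j)|A_{ij}|^2,
\end{equation}
where each $c_\rho$ is a Morozova-Chentsov function and, for all $x,y>0$, the map $\rho\mapsto c_\rho(x,y)$ is continuous and satisfies
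\begin{equation}\label{resource}
c_{T\rho}(x,y)\le c_\rho(x,y)\qquad T\in\mathcal O,\quad T\rho\text{ faithful}.
\end{equation}
The family $(c_\rho)$ is uniquely determined by $K$. The same statement holds for LOCC on systems with arbitrary finite local dimensions.
\end{theorem}

We shall repeatedly use a consequence of Hansen's formula.

\begin{lemma}\label{compact}
A sequence of Morozova-Chentsov functions for which $c_n(1,1)$ stays in a compact subset of $(0,\infty)$ has a subsequence converging locally uniformly to a Morozova-Chentsov function. If $\rho_n\to\rho$ are positive definite and $K^{c_n}_{\rho_n}$ converges to an inner product on a non-zero subspace, then the limit is the restriction of some $K^c_\rho$.
\end{lemma}

\begin{proof}
The integral in \eqref{hansen} is locally bounded in $(x,y)$, uniformly in $h$. Either hypothesis therefore keeps $C_0$ away from $0$ and $\infty$. The weights $h$ form a weak$^*$ compact set, and the kernel depends continuously on $(x,y)$ as an element of $L^1[0,1]$.
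\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $(c_\rho)$ has the stated properties. By \eqref{resource} and Petz's theorem,
\[
K^{c_{T\rho}}_{T\rho}(TA)\le K^{c_\rho}_{T\rho}(TA)\le K^{c_\rho}_\rho(A).
\]
Lemma~\ref{compact} shows that $c_\rho$ depends continuously on $\rho$ for locally uniform convergence, and (ii) follows.

Conversely, let $K$ be $\mathcal O$-monotone. Theorem~\ref{pointwise} below says that for each faithful $\rho$ there is a Morozova-Chentsov function $c$ with $K_\rho=K^c_\rho$. It remains to make a coherent choice. Let $\sigma=(x+y)^{-1}\diag(x,y)$ be a state of a further qubit in the first laboratory, let $P_1=|0\rangle\langle1|+|1\rangle\langle0|$, and define
\begin{equation}\label{defc}
c_\rho(x,y)=\frac{K_{\rho\otimes\sigma}(\rho\otimes P_1)}{2(x+y)}.
\end{equation}
This is continuous in $(\rho,x,y)$ and satisfies \eqref{resource}. If $K$ is replaced by $K^c$, the right hand side equals $c(x,y)$.

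Given finitely many pairs $(x_j,y_j)$, apply Theorem~\ref{pointwise} to $\rho\otimes\sigma_1\otimes\dots\otimes\sigma_r$. The states $\sigma_j$ can be added and removed freely. We thus find a Morozova-Chentsov function $c$ which satisfies $K_\rho=K^c_\rho$ and agrees with $c_\rho$ at the given pairs. Taking the pairs of eigenvalues of $\rho$ gives \eqref{formula}. Exhausting a countable dense set of pairs and using Lemma~\ref{compact} shows that $c_\rho$ is a Morozova-Chentsov function. Finally, \eqref{resource} forces $c_{\rho\otimes\sigma}=c_\rho$, so every family as in the theorem is given by \eqref{defc}.
\end{proof}

The theorem produces many metrics that are not monotone under all channels. Let, for instance, $\gamma(\rho)\in[0,1]$ be half the trace norm distance from $\rho$ to the separable states. Inserting it in Hansen's increasing bridge \cite{Ha}, we obtain the LOCC-monotone metric given by
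\[
c_\rho(x,y)=(xy)^{-\gamma(\rho)}\Bigl(\frac{x+y}{2}\Bigr)^{2\gamma(\rho)-1}.
\]
More generally, one may let $C_0$ and $h(\lambda)$ in \eqref{hansen} be continuous entanglement monotones.

Let $c_0$ be the function attached to the system without qubits, and put $C=c_0(1,1)$. Thus $K$ is $C$ times the Fisher metric on classical probability distributions.

\begin{corollary}
Let $K$ be as in Theorem~\ref{main}. Then $K_\rho=K^{c_0}_\rho$ at every faithful free state, and at every faithful separable state in the case of LOCC. At all faithful states,
\begin{equation}\label{nohiding}
K_\rho(A)\ge K^{c_0}_\rho(A)\ge C\sum_{i,j}\frac{2|A_{ij}|^2}{\lambda_i+\lambda_j}\ge C\|A\|_1^2.
\end{equation}
Moreover, the following conditions are equivalent:
\begin{enumerate}[(a)]
\item $K$ is monotone under all channels,
\item $K$ is invariant under all unitaries,
\item $K_{\rho\otimes\omega}(A\otimes\omega)=K_\rho(A)$ for all faithful states $\rho$ and $\omega$,
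\item $\rho\mapsto K_\rho$ is real analytic.
\end{enumerate}
\end{corollary}

\begin{proof}
Every state can be discarded, and the states mentioned can be prepared. This gives the first statement and the first inequality. The second inequality expresses the minimality of the Bures metric \cite{PS}. The third follows by measuring the sign of $A$ and applying the Cauchy-Schwarz inequality.

If $c_\rho=c_0$ for all $\rho$, then (a)--(d) hold. Conversely, (a) implies (b). By \eqref{defc}, each of (b) and (c) gives $c_\rho=c_0$, where in (b) we use that diagonal states can be prepared. Under (d) the function $\rho\mapsto c_\rho(x,y)$ is real analytic and is constant near the maximally mixed state.
\end{proof}

The bound \eqref{nohiding} does not depend on the dimension, so no Riemannian metric can express data hiding. The next consequence should be compared with the uniqueness theorem of Grasselli and Streater \cite{GS}, which assumes monotonicity under all channels.

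\begin{corollary}
For each system let $\varphi$ be a $C^2$ function on the faithful states with positive definite Hessian. If the Bregman divergence $\varphi(\rho)-\varphi(\sigma)-d\varphi_\sigma(\rho-\sigma)$ decreases under free channels, then it equals $C\Tr\rho(\log\rho-\log\sigma)$ for a constant $C>0$.
\end{corollary}

\begin{proof}
The Hessian is a monotone metric for the free channels. On the simplex of states that are diagonal in a given orthonormal basis it equals $C(\rho)g$, where $C(\rho)=c_\rho(1,1)$ and $g$ is the Fisher metric. Both $g$ and $C(\rho)g$ are Hessians in affine coordinates, so $g_{ij}\partial_kC=g_{ik}\partial_jC$ in the sense of distributions. Contraction with $g^{ij}$ gives $(d-2)\partial_kC=0$, where $d=\dim H$. Hence $C(\rho)=c_0(1,1)$ if $d>2$, and the case $d=2$ follows by adding a maximally mixed qubit. Now $\varphi(\rho)-C\Tr\rho\log\rho$ is affine on each line through the maximally mixed state and is differentiable there. It is therefore affine.
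\end{proof}

\begin{remark}\rm
Let $N=2$ and let $\Gamma$ denote partial transposition. Three examples show the role of the hypotheses.

The metric must be quadratic. The LOCC distinguishability norm is monotone under LOCC, but it does not dominate a fixed multiple of the trace norm \cite{MWW}.

Communication must go both ways. The sum of the Bures metric of $\rho$ and that of its first marginal is monotone under LOCC in which only the first laboratory sends messages. It is not a Petz metric on the product states.

Continuity cannot be dropped. Put $G_\rho(X)=\Tr\rho X^2$, and add the term $\Tr\rho^\Gamma(X^\Gamma)^2$ whenever $\rho^\Gamma\ge0$. If $T$ is LOCC then $\Gamma T\Gamma$ is a channel, so Kadison's inequality gives $G_\rho(T^*X)\le G_{T\rho}(X)$. The dual form thus satisfies (i) and (iii). But at a diagonal two-qubit state $p$ its value on $|00\rangle\langle11|+|11\rangle\langle00|$ depends on $p_{01}+p_{10}$ and not on $p_{00}/p_{11}$, which is incompatible with \eqref{formula} and \eqref{resource}.
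\end{remark}

It remains to prove Theorem~\ref{pointwise}. In Section~3 we associate to $K$ a metric $Q$ for which classical alternatives are orthogonal. In Section~4 we classify the metrics that are additive over such alternatives. In Section~5 we deduce the form of $Q$ and prove that $K=Q$.

\section{The classical register}

From now on $K$ is monotone under the free channels. A \emph{hybrid system} is a finite list of systems. Its operators are direct sums $\rho_1\oplus\dots\oplus\rho_r$, where the index is a classical variable known to all laboratories. A \emph{free map} between hybrid systems is given by a free protocol which may depend on the index and ends by choosing a new index. We write $\rho\to\sigma$ if a free map sends $\rho$ to $\sigma$. A number is regarded as an operator on the system without qubits.

We may pad the summands with maximally mixed qubits and store the index in the first laboratory. To do so, divide all bit strings of a suitable length among the indices, and choose uniformly among the strings of the given index. This encoding $\iota$ is free, preserves faithfulness, and has a free left inverse. Hence $K_{\iota\rho}(\iota A)$ extends $K$ to a continuous metric on hybrid systems which is monotone under free maps.

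For a free map $T$ the \emph{defect} $K_\rho(A,B)-K_{T\rho}(TA,TB)$ is positive semi-definite. Consequently,
\begin{equation}\label{polar}
K_{T\rho}(TB)=K_\rho(B)\quad\Longrightarrow\quad K_{T\rho}(TA,TB)=K_\rho(A,B)\quad\text{for all }A.
\end{equation}
The hypothesis holds if some free map takes $(T\rho,TB)$ back to $(\rho,B)$. An example is the \emph{splitting} of $\beta\oplus\xi$ into $\beta\oplus t\xi\oplus(1-t)\xi$, which is undone by the \emph{merging} map $M$. Here $\beta$ and $\xi$ may be hybrid, and $\beta$ may be absent.

For a faithful hybrid state $\rho$ and any self-adjoint $A$ we define
\[
Q_\rho(A)=K_{\frac12\rho\oplus\frac12\rho}\bigl(\tfrac12A\oplus-\tfrac12A\bigr).
\]
This is an inner product, continuous in $\rho$ and monotone under free maps. In particular it satisfies \eqref{polar}. On the operators of trace zero we put $\Delta_\rho=K_\rho-Q_\rho$. The symmetry argument in the next lemma is modelled on Chentsov's \cite{Ch}.

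\begin{lemma}\label{split}
\begin{enumerate}[(a)]
\item Operators in different summands are orthogonal for $Q_\rho$.
\item If $\rho=\beta\oplus\xi$ and $\rho'=\beta\oplus t\xi\oplus(1-t)\xi$, then
\[
Q_{\rho'}(0\oplus tA\oplus0)=tQ_\rho(0\oplus A)\qquad\text{and}\qquad\Delta_{\rho'}(A')=\Delta_\rho(MA').
\]
\item $Q_{(1-s)\rho\oplus s}(A\oplus0)$ tends to $Q_\rho(A)$ as $s\to0$. The same holds for $K$ if $\Tr A=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Exchanging the two copies of one summand in $\frac12\rho\oplus\frac12\rho$ is a free isometry. It changes the sign of the corresponding component of $A$.

(b) Let $\psi(t)=Q_{\rho'}(0\oplus tA\oplus0)$ and $\psi(1)=Q_\rho(0\oplus A)$. By splitting once more and using (a) we get $\psi(s+t)=\psi(s)+\psi(t)$. Since $\psi\ge0$, it is linear.

For the second identity, write $A'$ as the sum of the splitting of $MA'$ and a term $0\oplus A\oplus-A$. By \eqref{polar} the two terms are orthogonal for both $K$ and $Q$. It therefore suffices to show that $\Delta_{\rho'}(0\oplus A\oplus-A)=0$. For $t=1/2$ this is clear, since the pair used to define $Q_{\rho'}(0\oplus A\oplus-A)$ arises from $(\rho',0\oplus A\oplus-A)$ by a splitting and a permutation. For rational $t$ we split $\xi$ into $r$ equal parts. The quadratic form
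\[
v\mapsto\Delta(0\oplus v_1A\oplus\dots\oplus v_rA)\qquad v_1+\dots+v_r=0
\]
is invariant under permutations, so it is a multiple of $\sum v_i^2$. It vanishes at $(1,-1,0,\dots,0)$ by the case $t=1/2$, hence identically. Continuity gives the remaining values of $t$.

(c) Let $\tau$ be the maximally mixed state. From $\rho\to(1-s)\rho\oplus s\to(1-s)\rho+s\tau$ and (a) we obtain
\[
Q_\rho(A)\ge(1-s)^2Q_{(1-s)\rho\oplus s}(A\oplus0)\ge(1-s)^2Q_{(1-s)\rho+s\tau}(A).
\]
Now use continuity. The same inequalities hold for $K$ when $\Tr A=0$.
\end{proof}

\section{The additive metrics}

Let $\mathcal C$ be a set of positive semi-definite operators on hybrid systems. We call $\mathcal C$ \emph{admissible} if
\begin{enumerate}[(1)]
\item it contains the number $1$ and is closed under positive multiples, direct sums, passage to summands and free maps,
\item for any two laboratories $k\ne l$ it contains a state $\omega_{kl}$ of two qubits, one in each, whose partial transpose is not positive.
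\end{enumerate}
On each hybrid system $\mathcal C$ is then a convex cone containing the free operators. The projections on pure free states span the self-adjoint operators, and the identity is interior to the cone they generate. The interior $\mathcal D$ of $\mathcal C$ thus consists of the $\rho$ with $\rho-\ep1\in\mathcal C$ for some $\ep>0$. It contains all positive definite diagonal matrices.

An \emph{additive metric} on $\mathcal D$ is a family of inner products $q_\rho$, $\rho\in\mathcal D$, on all self-adjoint operators such that
\[
q_{\rho\oplus\sigma}(A\oplus B)=q_\rho(A)+q_\sigma(B),\qquad q_{t\rho}(tA)=tq_\rho(A)\quad(t>0),
\]
and $q_{T\rho}(TA)\le q_\rho(A)$ whenever $T$ is free and $\rho,T\rho\in\mathcal D$.

\begin{theorem}\label{additive}
If $\mathcal C$ is admissible, then every additive metric on $\mathcal D$ is the restriction of $K^c$ for some Morozova-Chentsov function $c$.
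\end{theorem}

The proof occupies the rest of this section. As in \cite{Pe2} we pass to the dual form
\[
G_\rho(X)=\sup_A\bigl(2\Tr AX-q_\rho(A)\bigr),
\]
and we extend it to a Hermitian form on all operators. It is additive over summands and satisfies $G_{t\rho}=tG_\rho$, $G_\rho(X^*)=G_\rho(X)$ and $G_\rho(T^*X)\le G_{T\rho}(X)$. Write $e_{ij}=|i\rangle\langle j|$, and let $P_1,P_2,P_3$ be the Pauli matrices. We record four consequences.
\begin{enumerate}[(A)]
\item The function $\rho\mapsto G_\rho(X)$ is concave, hence continuous. Indeed, forgetting the index in $\rho\oplus\sigma$ gives $G_\rho+G_\sigma\le G_{\rho+\sigma}$.
\item $G$ is invariant under products $U$ of local Clifford unitaries. If $U$ commutes with $\rho$, then the eigenspaces of $X\mapsto UXU^*$ are orthogonal for $G_\rho$.
\item For a qubit in any laboratory,
\[
G_{\rho_0\otimes e_{00}+\rho_1\otimes e_{11}}(X_0\otimes e_{00}+X_1\otimes e_{11})=G_{\rho_0}(X_0)+G_{\rho_1}(X_1).
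\]
The two inequalities come from measuring the qubit and from preparing it again.
\item For a qubit in any laboratory, $G_{\rho\otimes1}(X\otimes Y)=G_\rho(X)\Tr Y^*Y$. This follows from (C) for $Y=1,P_3$ and then from (B) for $Y=P_1,P_2$. The four operators $X\otimes1$, $X\otimes P_j$ are orthogonal by (B).
\end{enumerate}
We also use the following fact \cite[Section 25]{Ro}. If a concave function on an open convex set has two-sided derivatives at a point along a spanning set of directions, then it is differentiable there and lies below its tangent plane.

\begin{lemma}\label{diagonal}
There is a positive, symmetric, concave function $m$ on $(0,\infty)^2$, homogeneous of degree one, such that
\[
G_p(X)=\sum_{i,j}m(p_i,p_j)|X_{ij}|^2
\]
for every positive definite $p$ which is diagonal in the standard basis.
\end{lemma}

\begin{proof}
The indices are bit strings. The phase gate on qubit $a$ multiplies $e_{ij}$ by $\mathrm i^{\,i_a-j_a}$. By (B), $e_{ij}$ and $e_{i'j'}$ are orthogonal unless $i_a-j_a=i'_a-j'_a$ for all $a$. In that case either the pairs coincide, or $i_a=j_a\ne i'_a=j'_a$ for some $a$ and (C) gives orthogonality. So the matrix units are orthogonal.

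Let $J$ be the set of laboratories in which $i$ and $j$ differ. For $I\subseteq J$ let $i[I]$ be the string which agrees with $j$ in the laboratories of $I$ and with $i$ elsewhere. Local NOT and CNOT gates transform $i$ and $j$ into $00\dots0$ and $10\dots0$ in each laboratory of $J$. We remove the qubits on which they now agree by (C), and find
\[
G_p(e_{ij})=M_J\bigl((p_{i[I]})_{I\subseteq J}\bigr).
\]
Here $M_J(p)=G_p(e_{\emptyset J})$ refers to the system with one qubit in each laboratory of $J$, whose basis we label by the subsets of $J$.

We claim that $M_J$ does not depend on $p_I$ if $I\ne\emptyset,J$. Being positive and concave, it is non-decreasing in $p_I$. Suppose that its partial derivative $\alpha\ge0$ in this variable exists at $p$. Choose $k\in J\setminus I$ and $l\in I$, and add one qubit in each of these laboratories. For $y\in\mathbf C^2\otimes\mathbf C^2$ put $Y=\sum_{a,b}y_{ab}|a0\rangle\langle0b|$, and consider the concave function
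\[
g(\omega)=G_{p\otimes1+e_{II}\otimes\omega}(e_{\emptyset J}\otimes Y)
\]
of a self-adjoint two-qubit operator $\omega$. Let $E,E'$ be projections on one-qubit stabilizer states. In a basis which diagonalizes them, $p\otimes1+t\,e_{II}\otimes E\otimes E'$ is diagonal. For the matrix unit $e_{\emptyset J}\otimes|ab\rangle\langle a'b'|$, the only argument of $M_J$ that can depend on $t$ is the entry at $(I,a,b')$. Hence
\[
\frac{d}{dt}g(tE\otimes E')\Big|_{t=0}=\alpha\Tr\bigl(Y^*(E\otimes1)Y(1\otimes E')\bigr)=\alpha\langle y,(E\otimes E')^\Gamma y\rangle,
\]
where $\Gamma$ transposes the second qubit. These directions span, so
\[
0\le g(t\omega_{kl})\le g(0)+t\alpha\langle y,\omega_{kl}^\Gamma y\rangle\qquad t>0.
\]
We may choose $y$ so that the last inner product is negative, and then $\alpha=0$. A concave function whose derivative vanishes almost everywhere is constant, and the claim follows.

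Thus $M_J(p)=m_J(p_\emptyset,p_J)$ for $J\ne\emptyset$. Apply (D) with $Y=e_{01}$ on a qubit in a laboratory $k\notin J$. This gives $m_{J\cup\{k\}}=m_J$ for $J\ne\emptyset$, and $m_{\{k\}}(x,x)=M_\emptyset(x)$. So all $m_J$ are one function $m$, which inherits the stated properties from $G$.
\end{proof}

Following Petz \cite{Pe}, we now place the tangent vector in an off-diagonal block. Let $\rho,\sigma\in\mathcal D$ act on the same system. Add a \emph{control qubit} in the first laboratory and put
\[
F_{\rho,\sigma}(X)=G_{e_{00}\otimes\rho+e_{11}\otimes\sigma}(e_{01}\otimes X).
\]
This is concave in $(\rho,\sigma)$. We have $F_{\rho,\sigma}(X)=F_{\sigma,\rho}(X^*)$ by (B), and $F_{\rho,\rho}=G_\rho$ by (D).

A non-affine operator concave function cannot be affine on an interval. The next lemma obtains the corresponding rigidity from the Clifford gates alone.

\begin{lemma}\label{flat}
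Let $\rho_0,\rho_1,\sigma\in\mathcal D$ and $g(s)=F_{(1-s)\rho_0+s\rho_1,\sigma}(X)$. If $g$ is affine on $[0,a]$ for some $a>0$, then it is affine on $[0,1]$.
\end{lemma}

\begin{proof}
Add an auxiliary qubit in the first laboratory. Consider the open convex set of self-adjoint $2\times2$ matrices $S$ for which
\[
\rho(S)=\rho_0\otimes(1-S)+\rho_1\otimes S\in\mathcal D.
\]
Call $S$ \emph{simple} if it is a function of one Pauli matrix and has spectrum in $[0,1]$. Simple matrices belong to this set, and we claim that they satisfy
\begin{equation}\label{simple}
F_{\rho(S),\sigma\otimes1}(X\otimes Y)=\Tr Y^*g(S)Y.
\end{equation}
By (B) we may assume $S=\diag(s_0,s_1)$. The gate $P_3$ on the auxiliary qubit, and the same gate controlled by the control qubit, fix the state and separate the four operators $e_{01}\otimes X\otimes e_{ij}$. These are therefore orthogonal. The CNOT gate from the control qubit also fixes the state, and it changes $j$. So we may take $j=i$, and (C) gives the value $g(s_i)$. This proves \eqref{simple}.

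Suppose that $a<1$ is maximal, and let $L$ be the affine function which agrees with $g$ on $[0,a]$. Then $\nu=L-g$ is convex, zero on $[0,a]$, and positive on $(a,1]$. Define a self-adjoint matrix $V(S)$ by
\[
\langle\xi,V(S)\xi\rangle=\langle\xi,L(S)\xi\rangle-F_{\rho(S),\sigma\otimes1}(X\otimes|\xi\rangle\langle0|).
\]
The map $V$ is convex, and $V(S)=\nu(S)$ for simple $S$. If $\nu$ is differentiable at $s\in(0,1)$, we can differentiate $V$ at $s1$ along $1,P_1,P_2,P_3$. This yields
\begin{equation}\label{minorant}
V(S)\ge\nu(s)1+\nu'(s)(S-s1).
\end{equation}
Taking $s<a$ we see that $V\ge0$.

Let $E$ and $E'$ be the projections on $|0\rangle$ and $|0\rangle+|1\rangle$. Choose $\ep>0$ with $b=a-3\ep\ge0$ and $a+3\ep\le1$, and put
\[
S=b1+2\ep(E+E')=\tfrac13(b1+6\ep E)+\tfrac23(b1+3\ep E').
\]
Convexity gives $V(S)\le\frac13\nu(a+3\ep)E$. By symmetry the same bound holds with $E'$ in place of $E$. Together with $V(S)\ge0$ this forces $V(S)=0$. But $S$ has the eigenvalue $a+(\sqrt2-1)\ep$. This contradicts \eqref{minorant} at a point $s$ between $a$ and that eigenvalue.
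\end{proof}

Fix a point $(\lambda,\mu)$ at which $m$ is differentiable, with partial derivatives $m_1,m_2$. If $E$ is the projection on a pure free state, Lemma~\ref{diagonal} and (B) give
\begin{equation}\label{line}
F_{\lambda1+tE,\mu1}(X)=m(\lambda+t,\mu)\|EX\|_2^2+m(\lambda,\mu)\|(1-E)X\|_2^2,
\end{equation}
and similarly in the second variable. This determines the tangent plane of $F$ at $(\lambda1,\mu1)$. The remainder
\[
R_{\delta,\delta'}(X)=m(\lambda,\mu)\|X\|_2^2+m_1\Tr X^*\delta X+m_2\Tr X\delta'X^*-F_{\lambda1+\delta,\mu1+\delta'}(X)
\]
is thus a positive semi-definite form in $X$, and it is convex in $(\delta,\delta')$.

For a subspace $W$ of a system, let $\Herm(W)$ be the space of self-adjoint operators supported in $W$. We call $W$ \emph{good} if $R_{\delta,0}(X)=0$ whenever $\delta\in\Herm(W)$, $\lambda1+\delta\in\mathcal D$, and the range of $X$ is orthogonal to $W$. By Lemma~\ref{flat} it is enough to check this for small $\delta$. A vector is called good if its span is good.

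\begin{lemma}\label{good}
Every subspace is good.
\end{lemma}

\begin{proof}
We use five rules.
\begin{enumerate}[(G1)]
\item Products of local stabilizer vectors are good, by \eqref{line}.
\item If $W_i\subseteq W$ are good and the spaces $\Herm(W_i)$ span $\Herm(W)$, then $W$ is good. Indeed, a small $\delta$ is an average of small elements of the $\Herm(W_i)$, and $R$ is convex and non-negative.
\item If $W_1$ and $W_2$ are good, so is $W_1\cap W_2$. Indeed, we can write $X=X_1+X_2$ with the range of $X_i$ orthogonal to $W_i$, and the null vectors of $R_{\delta,0}$ form a linear space.
\item A limit of good subspaces of the same dimension is good, by continuity.
\item If $W\subseteq H\otimes\mathbf C^2$ is good and $\pi=1\otimes\langle0|$, then $\pi W$ is good.
\end{enumerate}
To prove (G5), write a small $\delta\in\Herm(\pi W)$ as $\pi\tilde\delta\pi^*$ with a small $\tilde\delta\in\Herm(W)$. If the range of $X$ is orthogonal to $\pi W$, that of $X\otimes e_{00}$ is orthogonal to $W$. Measuring the last qubit gives
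\[
m(\lambda,\mu)\|X\|_2^2=F_{\lambda1+\tilde\delta,\mu1}(X\otimes e_{00})\le F_{\lambda1+\delta,\mu1}(X),
\]
so $R_{\delta,0}(X)\le0$.

\emph{Step 1: one laboratory.} Fix a laboratory and a vector $r$ of the other laboratories. Suppose that $w\otimes r$ is good for every stabilizer vector $w$ on any number of qubits of this laboratory. We show that $V\otimes r$ is good for every subspace $V$, and we suppress $r$ in the notation.

The vectors $|x\rangle$ and $|x\rangle+\zeta|y\rangle$, with $x\ne y$ and $\zeta^4=1$, are stabilizer vectors up to normalization. By (G2) the whole space is good. Those with $x,y\ne0\dots0$ give projections spanning $\Herm(|0\dots0\rangle^\perp)$. The Clifford group permutes the stabilizer vectors transitively up to phase, so (G2) shows that $w^\perp$ is good for every stabilizer vector $w$. By (G3), a subspace is therefore good if it is defined by equations of the types
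\[
z_x=0,\qquad z_x=\zeta z_y,\qquad z_{x00}+z_{x01}+z_{x10}+z_{x11}=0
\]
in the coordinates of a vector $z$.

Let $V$ be defined by linear equations with Gaussian integer coefficients. Write each equation as a sum of terms $\zeta z_x$, and introduce the partial sums as new unknowns. The equations then reduce to the first two types and to additions $z+z'=z''$. An addition is imposed by copying $z,z',-z'',0$ to four fresh coordinates and using the third type. We place all new unknowns at coordinates where some added qubits are not all zero. Then $V$ is the image of a good subspace under repeated applications of $\pi$, so it is good by (G5). Such subspaces are dense, and (G4) completes the step.

\emph{Step 2: product vectors.} Starting from (G1) and applying Step~1 in each laboratory in turn, we find that all vectors $w_1\otimes\dots\otimes w_N$ are good.

\emph{Step 3: joining laboratories.} Put $H'=H_1\otimes\dots\otimes H_{k-1}$, and fix a product vector $r$ of the laboratories after the $k$th. Suppose that $x\otimes y\otimes r$ is good for all $x\in H'$ and $y\in H_k$. We show that $z\otimes r$ is good for all $z\in H'\otimes H_k$. We again suppress $r$, and we may assume that both factors have dimension at least two.

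Let $b$ be a bilinear form of rank at least two on $H'\times H_k$, and let $W$ be the kernel of the corresponding functional on $H'\otimes H_k$. The polynomial map
\[
w(x,y_1,y_2)=x\otimes\bigl(b(x,y_1)y_2-b(x,y_2)y_1\bigr)
\]
takes good values in $W$. These values span $W$. Indeed, a bilinear form $b'$ vanishing on them satisfies $b'(x,\cdot)=\kappa(x)b(x,\cdot)$ whenever $b(x,\cdot)\ne0$. If $b(x,\cdot)$ and $b(x',\cdot)$ are independent, then $\kappa(x)=\kappa(x+x')=\kappa(x')$. As the rank is at least two, $\kappa$ is constant and $b'=\kappa b$.

Suppose that $h\in\Herm(W)$ and that $\langle w(t),hw(t)\rangle=0$ for all $t=(x,y_1,y_2)$. This polynomial in $\bar t$ and $t$ then has zero coefficients. So $\langle w(t'),hw(t)\rangle=0$ for all $t,t'$, and $h=0$. The operators $|w(t)\rangle\langle w(t)|$ thus span $\Herm(W)$, and $W$ is good by (G2). By (G4) all hyperplanes are good, and by (G3) so are all lines.

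Induction on $k$ shows that all vectors are good, and (G2) gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{additive}]
Let $\rho,\sigma\in\mathcal D$, $\rho u=\lambda u$ and $\sigma v=\mu v$, where $m$ is differentiable at $(\lambda,\mu)$. Put $X=|u\rangle\langle v|$, $\delta=\rho-\lambda1$ and $\delta'=\sigma-\mu1$. Since $u^\perp$ is good, $R_{\delta,0}(X)=0$. Interchanging the two variables gives $R_{0,\delta'}(X)=0$. By convexity,
\[
R_{s\delta,t\delta'}(X)=0\qquad s,t\ge0,\quad s+t\le1.
\]
For fixed $t<1$, Lemma~\ref{flat} extends this to $s=1$, and by continuity $R_{\delta,\delta'}(X)=0$. So $X$ is a null vector of a positive semi-definite form. Since $\delta X=X\delta'=0$, we obtain
\[
F_{\rho,\sigma}(Y,X)=m(\lambda,\mu)\Tr Y^*X\qquad\text{for all }Y.
\]
If $m$ is differentiable at all pairs $(\lambda_i,\mu_j)$ of eigenvalues of $\rho$ and $\sigma$, it follows that
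\begin{equation}\label{spectral}
F_{\rho,\sigma}(X)=\sum_{i,j}m(\lambda_i,\mu_j)|\langle u_i,Xv_j\rangle|^2,
\end{equation}
where $(u_i)$ and $(v_j)$ are eigenbases. The function $f(t)=m(t,1)$ is concave, so the differentiability condition holds for $(\rho,t\sigma)$ for all but countably many $t$. By continuity \eqref{spectral} holds always. Taking $\sigma=\rho$ and dualizing, we get $q=K^c$ with $c=1/m$.

Finally, $F_{\rho,1}(X)=\Tr X^*f(\rho)X$ is concave on $\mathcal D$. Thus $\rho\mapsto f(\rho)$ is concave near every positive definite diagonal matrix of order $2^n$. By unitary conjugation it is concave near every positive definite matrix, so $f$ is operator concave. A positive operator concave function on $(0,\infty)$ is operator monotone \cite{HP}. The symmetry and homogeneity of $m$ give $f(t)=tf(1/t)$.
\end{proof}

\section{The general metric}

The form $Q$ need not be additive, since its value on one summand may depend on the other summands. We remove this dependence by fixing a background state $\Theta$ and giving everything else a small weight.

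\begin{proposition}\label{Q}
For every faithful hybrid state $\Theta$ there is a Morozova-Chentsov function $c$ with $Q_\Theta=K^c_\Theta$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the set of $\rho\ge0$ such that $\Theta\to\ep\rho\oplus(1-\ep\Tr\rho)$ for some, and hence for all sufficiently small, $\ep>0$. This set has property (1) of Section~4. Assume first that it is admissible. For positive definite $\rho\in\mathcal C$ and small $s>0$ put
\[
\Xi_s(\rho)=(1-s)\Theta\oplus s^2\rho\oplus(s-s^2\Tr\rho),\qquad q^s_\rho(A)=s^{-2}Q_{\Xi_s(\rho)}(0\oplus s^2A\oplus0).
\]
Let $\rho=\xi\oplus\rho'$ and $\sigma=t\xi\oplus\sigma'$ be positive definite elements of $\mathcal C$, where $\rho'$ and $\sigma'$ may be absent. We claim that
\begin{equation}\label{compare}
t\,q^r_\rho(A\oplus0)\ge q^s_\sigma(tA\oplus0)
\end{equation}
if $s$ is small and $r$ is small in terms of $s$.

To see this, we act on $\Xi_r(\rho)$ and leave the summand $r^2\xi$ untouched. Discard $r^2\rho'$ and split off $(s-r)\Theta$ from the background. As $s-r\ge s/2$ is much larger than $s^2$, this part can be converted into $s^2\sigma$ and a number. Discard a portion $r^2\xi$ of the result, and merge the numbers. We arrive at a splitting of $\Xi_s(\sigma)$ in which the untouched summand is a part of $s^2t\xi$. Monotonicity and Lemma~\ref{split}(b) give \eqref{compare}.

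Taking $\sigma=\rho$, we see that $q_\rho(A)=\lim_{s\to0}q^s_\rho(A)$ exists in $[0,\infty]$ and is positive for $A\ne0$. By symmetry, \eqref{compare} becomes an equality in the limit. Together with Lemma~\ref{split}(a) this shows that $q$ is additive and homogeneous. It is monotone because $\Xi_s(\rho)\to\Xi_s(T\rho)$ for free $T$. Lemma~\ref{split}(b,c) gives
\begin{equation}\label{twobounds}
q_\Theta=Q_\Theta,\qquad\text{and}\qquad q_\rho\ge Q_\rho\quad\text{if }\Theta\to\rho\text{ and $\rho$ is faithful}.
\end{equation}
For the inequality we first convert the background $(1-s)\Theta$ into $(1-s)\rho$.

We next check finiteness. For positive definite $\sigma\in\mathcal C$, monotonicity gives $\ep q_\sigma(\sigma)\le q_\Theta(\Theta)<\infty$ for small $\ep$. If $\rho\in\mathcal D$, then $\rho_\pm=\rho\pm\ep A\in\mathcal D$ for small $\ep$. Forgetting the index in $\rho_+\oplus\rho_-$ gives
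\[
q_{2\rho}(2\ep A)\le q_{\rho_+}(\rho_+)+q_{\rho_-}(\rho_-)<\infty.
\]
So $q$ is an additive metric on $\mathcal D$, and $q=K^c$ there by Theorem~\ref{additive}.

Let $T_tA=(1-t)A+t(\Tr A)\tau$, where $\tau$ is maximally mixed. This map is free, and $T_t\Theta\in\mathcal D$ for $0<t<1$. By \eqref{twobounds},
\[
Q_{T_t\Theta}(T_tA)\le K^c_{T_t\Theta}(T_tA)\le Q_\Theta(A).
\]
Letting $t\to0$ we obtain $Q_\Theta=K^c_\Theta$.

If $N=1$, admissibility is automatic. Otherwise let $\omega_t$ be the direct sum, with equal weights, of one Werner state \cite{We}
\[
\frac14\Bigl(1-t\sum_{j=1}^3P_j\otimes P_j\Bigr)
\]
for each pair of laboratories. For $1/3<t<1$ this two-qubit state is faithful, and its partial transpose has the negative eigenvalue $(1-3t)/4$. The case already proved thus applies to $(1-s)\Theta\oplus s\omega_t$. By continuity and Lemma~\ref{compact} the conclusion persists at $t=1/3$. There the Werner state is the average of the free states $\frac14(1-P_j\otimes P_j)$, so $\omega_{1/3}$ can be removed and restored freely. Hence
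\[
Q_{(1-s)\Theta\oplus s}(A\oplus0)=K^{c_s}_{(1-s)\Theta}(A)
\]
for some $c_s$. We let $s\to0$ and use Lemma~\ref{split}(c) and Lemma~\ref{compact}.
\end{proof}

It remains to show that $\Delta=K-Q$ vanishes. By Lemma~\ref{split}, $\Delta$ measures the inner products for $K$ between different summands. The next lemma says that these are unchanged by a free map which loses nothing in any Petz metric, even if the map has no free inverse.

\begin{lemma}\label{transfer}
Let $\Xi=\beta\oplus a\xi\oplus a\eta$ be a faithful hybrid state, and let $T$ be a free map with $T\xi=\eta$. Let $B$ and $A$ be self-adjoint operators of trace zero on the hybrid systems of $\beta$ and $\xi$. If $K^c_\eta(TA)=K^c_\xi(A)$ for every Morozova-Chentsov function $c$, then
\[
K_\Xi(B\oplus0\oplus0,\,0\oplus A\oplus0)=K_\Xi(B\oplus0\oplus0,\,0\oplus0\oplus TA).
\]
\end{lemma}

\begin{proof}
We omit zero components. For $|s|<a$ put $\Xi_s=\beta\oplus(a-s)\xi\oplus(a+s)\eta$. The function $k(s)=K_{\Xi_s}(B)$ is non-increasing, so it is differentiable almost everywhere. Fix a point $s$ of differentiability. Consider the free map which applies $T$ to the third summand of
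\[
\beta\oplus(a-s-\ep)\xi\oplus\ep\xi\oplus(a+s)\eta.
\]
This state is a splitting of $\Xi_s$, and its image is a splitting of $\Xi_{s+\ep}$. Let $D$ be the defect of the map, and place $A$ in the third summand. Then $D(B)=k(s)-k(s+\ep)=O(\ep)$. Lemma~\ref{split} gives
\begin{align*}
D(A)&=\frac{a-s}{\ep}Q_{\Xi_s}(A)-\frac{a+s+\ep}{\ep}Q_{\Xi_{s+\ep}}(TA)+\Delta_{\Xi_s}(A)-\Delta_{\Xi_{s+\ep}}(TA),\\
D(B,A)&=\Delta_{\Xi_s}(B,A)-\Delta_{\Xi_{s+\ep}}(B,TA).
\end{align*}
By Proposition~\ref{Q} we have $Q_{\Xi_s}=K^c_{\Xi_s}$ for some $c$. Continuity therefore yields
\[
\lim_{\ep\to0}\ep D(A)=K^c_\xi(A)-K^c_\eta(TA)=0.
\]
Since $D(B,A)^2\le D(B)D(A)$, we conclude that $\Delta_{\Xi_s}(B,A)=\Delta_{\Xi_s}(B,TA)$. This holds for almost all $s$, and by continuity for $s=0$. The assertion now follows from Lemma~\ref{split}(a).
\end{proof}

\begin{theorem}\label{pointwise}
Let $K$ be monotone under the free channels. For every faithful state $\rho$ there is a Morozova-Chentsov function $c$ with $K_\rho=K^c_\rho$. The same holds for an LOCC-monotone metric on systems with arbitrary finite local dimensions.
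\end{theorem}

\begin{proof}
By Proposition~\ref{Q} we must show that $\Delta_\rho=0$. Let $u,v$ be orthonormal eigenvectors of $\rho$ with eigenvalues $\lambda,\mu$. Let $A$ be self-adjoint, of trace zero, and supported in the span of $u$ and $v$. Such operators span the tangent space, so it suffices to prove $\Delta_\rho(B,A)=0$ for every tangent vector $B$.

Add two qubits in the first laboratory and use $4\times4$ block notation. Put
\begin{align*}
\tilde\rho&=\diag(\rho,\lambda1,\mu1,1),&u_\theta&=(u\sin\theta,\,u\cos\theta,\,0,\,0),\\
\sigma_0&=\diag(1,\lambda1,\mu1,1),&v_\theta&=(v\sin\theta,\,0,\,v\cos\theta,\,0).
\end{align*}
Choose unitaries $U_\theta$, tending to $1$ as $\theta\to0$, which map $u_0,v_0$ to $u_\theta,v_\theta$. The operator $\sigma_0$ is interior to the cone of free operators. We can therefore fix small $\theta,t>0$ such that
\[
\sigma=U_\theta\sigma_0U_\theta^*\qquad\text{and}\qquad\eta=\sigma+t\tilde\rho
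\]
are both free. The orthonormal vectors $u_\theta,v_\theta$ are eigenvectors of both $\tilde\rho$ and $\sigma$, with eigenvalues $\lambda,\mu$. Let $A_\theta$ be obtained from $A$ by replacing $u,v$ with $u_\theta,v_\theta$. Put
\[
\xi=\sigma\oplus t\tilde\rho,\qquad A'=A_\theta\oplus tA_\theta,
\]
and let $T$ forget the index. Then $T\xi=\eta$, and for every $c$,
\[
K^c_\xi(A')=(1+t)K^c_\rho(A)=K^c_\eta(TA').
\]
For small $a>0$ take $\beta=(1-2a\Tr\eta)\rho$. Lemma~\ref{transfer} gives $K_\Xi(B,A')=K_\Xi(B,TA')$, where $B$ is placed in the summand $\beta$.

Now apply the following free map to $\Xi$. Leave $\beta$ untouched and discard the summands $a\sigma$ and $a\eta$. In the summand $at\tilde\rho$, measure the two added qubits, keep the first block and discard the others. Merge the resulting numbers. The image is $\beta\oplus at\rho\oplus s$ with $s=O(a)$. Everything that was discarded is free and can be prepared again, so \eqref{polar} applies to $B$. The map sends $TA'$ to zero and $A'$ to $0\oplus t\sin^2\theta\,A\oplus0$. Consequently, by Lemma~\ref{split}(a,b),
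\[
0=K_{\beta\oplus at\rho\oplus s}(B\oplus0\oplus0,\,0\oplus A\oplus0)=\Delta_{(1-s)\rho\oplus s}(B\oplus0,A\oplus0).
\]
Letting $a\to0$, we obtain $\Delta_\rho(B,A)=0$ from Lemma~\ref{split}(c).

Finally, let $K$ be LOCC-monotone and let the local dimensions of $\rho$ be arbitrary. Choose a product $J$ of local isometries into a system of qubits of total dimension $d$, and a local channel $\Lambda$ with $\Lambda(JYJ^*)=Y$. Put $\rho_s=(1-s)J\rho J^*+(s/d)1$. Monotonicity gives
\[
K_\rho(A)\ge(1-s)^2K_{\rho_s}(JAJ^*)\ge(1-s)^2K_{\Lambda\rho_s}(A),
\]
and $\Lambda\rho_s$ tends to $\rho$ as $s\to0$. Hence $K_{\rho_s}(JAJ^*)$ tends to $K_\rho(A)$. By the first part it equals $K^{c_s}_{(1-s)\rho+(s/d)1}(A)$ for some $c_s$ independent of $A$. Lemma~\ref{compact} completes the proof.
\end{proof}

\end{document}
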